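# Gluon condensation and the maximal stiffness of matter in massive neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how stiff cold dense matter can be when its gluon condensate responds to the density. The gluon sector is described by the standard dilaton field with vacuum energy $B$, and the remaining matter is an arbitrary causal system of hadrons or quarks. We show that an equation of state arises in this way if and only if the condensate $G=4B-\varepsilon+3P$ is nonnegative and $\mu^2G/n^2$ never increases with the baryon density $n$. Three results follow. (i) The sound speed obeys the sharp, strictly subluminal bound $c_s^2\le(8B-\varepsilon+7P)/(8B+\varepsilon+9P)$. (ii) There is a sharp ceiling on $c_s$ at each density. For $B=0.5\ {\rm GeV/fm^3}$ it gives $c_s^2\le 7/9$, $0.70$ and $0.60$ above $3.4$, $5.1$ and $9.6$ times nuclear density $n_0$. (iii) Two explicit inequalities, strictly stronger than those from causality, decide whether hadronic and quark equations of state can be joined. We also bound from below, independently of any interpolation, the condensate that survives in the core of a star and at $10n_0$.

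## I. Introduction

Pulsars of two solar masses [1] show that matter at several times nuclear density, $n_0=0.16\ {\rm fm^{-3}}$, is stiff. Together with nuclear theory at low density, they strongly indicate that the squared sound speed exceeds the conformal value $1/3$ somewhere in the core [2]. Neither nuclear many-body theory nor perturbative QCD is reliable there, so general restrictions on the equation of state are especially valuable.

Kojo, Powell, Song and Baym [3], building on the three-window picture of Ref. [4], joined the Akmal-Pandharipande-Ravenhall (APR) equation of state [5] to a Nambu–Jona-Lasinio (NJL) quark model with a fifth-order polynomial. They found that adding a gluonic bag constant spoils the interpolation, and inferred that gluons remain nonperturbative up to about $10n_0$. The inference rests on one interpolating function and, as they noted, could be evaded with larger quark couplings. The gluon sector is moreover allowed only two states, unchanged or fully perturbative. The later QHC19 and QHC21 equations of state [6] refine both windows but keep the gluon sector fixed.

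The dependence on the interpolating function was removed by Komoltsev and Kurkela [7], who found the exact conditions under which two states can be joined by stable matter with $c_s\le1$. The same causal limit underlies the Rhoades-Ruffini mass bound and its recent extensions [8]. Stronger limits on $c_s$ have been proposed from kinetic theory [9] and from known ratios of transport coefficients, the latter giving $c_s^2\le0.781$ [10]. None of these constraints involves the gluon sector.

The standard way to let that sector respond is to introduce a dilaton, or glueball, field whose potential reproduces the trace anomaly [11]. Many models of dense matter use such a field [12]. In particular models, its interplay with vector repulsion produces a peak in the sound speed or drives it toward the conformal value [13]. These studies proceed one Lagrangian at a time. Here we characterize the equations of state of all such models at once.

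The mechanism is simple. Matter with $c_s^2>1/3$ can lower its energy under compression by strengthening the condensate, and the cost of doing so is fixed by the anomaly. Since matter must be causal even before the condensate adjusts, the equilibrium sound speed satisfies

$$
c_s^2\ \le\ \frac{2G+h}{2G+3h}=\frac{8B-\varepsilon+7P}{8B+\varepsilon+9P}, \tag{1}
$$

where $h=\varepsilon+P$ and $G=4B-\varepsilon+3P$. Equation (1) reduces to causality for a rigid condensate, $B\to\infty$, and to the conformal bound for a melted one, $G=0$. To our knowledge this bound, its converse and the resulting matching conditions are new. They are exact for the class of models defined below, but they are not theorems of QCD itself.

Section II defines the models. Section III derives Eq. (1) within a single phase, including quark masses, and constructs the equation of state that saturates it. Section IV gives the full characterization, allowing arbitrary phase transitions, and solves the interpolation problem. Section V draws the consequences for massive stars, and Sec. VI summarizes. We set $\hbar=c=1$ and work at zero temperature. Throughout, $\mu$ and $n$ are the *baryon* chemical potential and density.

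## II. Models

### A. Equations of state and the condensate

By an equation of state we mean a convex function $P(\mu)$, $\mu\ge0$, that vanishes up to an onset $\mu_0>0$ and is positive beyond it. A *state* is a pair $(\mu,n)$ with $n>0$ and $P'(\mu-)\le n\le P'(\mu+)$. This includes the mixed states at a first-order transition, and coexistence with the vacuum. The states form a continuous curve along which $\mu$ and $n$ are nondecreasing. In each state $h=\mu n$ and $\varepsilon=h-P$, and $c_s^2=d\ln\mu/d\ln n$ wherever the derivative exists.

We measure $\varepsilon$ and $P$ from the physical vacuum, which lies below the perturbative vacuum by an energy density $B>0$. The trace of the full stress tensor is then $-G$, with

$$
G=4B-\varepsilon+3P=4(B+P)-h . \tag{2}
$$

For three massless flavors, the one-loop anomaly gives $G=\frac98\langle\frac{\alpha_s}{\pi}F^2\rangle$. The equation of state thus determines the in-medium gluon condensate [14]; see Ref. [15] for the trace anomaly in neutron stars. We also define

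$$
Q=\frac{\mu^2G}{n^2},\qquad k=\frac Gh . \tag{3}
$$

### B. The gluon and matter sectors

Let $\chi$ be the dilaton field in units of its vacuum value. The anomaly fixes its potential [11],

$$
V(\chi)=B\,(1-\chi^4+4\chi^4\ln\chi), \tag{4}
$$

so that $V\ge0$, $V(1)=0$ and $V(0)=B$. In the chiral limit the rest of the theory is scale invariant, and every dimensionful parameter carries the appropriate power of $\chi$. Quark masses are restored in Sec. III A.

Let $p(u)$ be the equation of state of the matter sector at $\chi=1$ and chemical potential $u$. At general $\chi$ its pressure is $\chi^4p(\mu/\chi)$. Treating $\chi$ as a mean field, uniform within each phase, we have

$$
P(\mu)=\sup_{\chi>0}\,\big[\chi^4p(\mu/\chi)-V(\chi)\big]. \tag{5}
$$

Any vacuum energy of the matter sector is proportional to $\chi^4$ and can be absorbed by rescaling $\chi$. Thus $B$ is the total vacuum energy, including the chiral part. The two options considered in Ref. [3] correspond to fixing $\chi$ at its vacuum value or setting it to zero in the potential.

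We make no approximation in the matter sector and do not specify its degrees of freedom. It may contain nucleons, hyperons, paired quarks or meson condensates, with charge neutrality and $\beta$ equilibrium already imposed. We require only two properties.

1. The ratio $p(u)/u^4$ is bounded. Otherwise Eq. (5) diverges as $\chi\to0$.
2. The sector is causal: its sound speed at fixed $\chi$ obeys $c_0\le1$. Equivalently, $p'(u)/u$ is nondecreasing, so that $p$ is convex in $u^2$.

The second property is necessary for causality of the coupled system. The field $\chi$ obeys its own second-order wave equation, while the fluid equations contain only $\chi$ and its first derivatives. The characteristic speeds therefore include $c_0$.

We call $P$ *admissible* if it has the form (5) with such a $p$. As a supremum of functions convex in $\mu^2$, an admissible $P$ is stable and causal. In particular $\mu$ is a locally Lipschitz function of $n$, and $c_s$ exists at almost every density. The supremum automatically performs all Maxwell constructions.

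### C. The vacuum energy

The standard value $\langle\frac{\alpha_s}{\pi}F^2\rangle=0.012\ {\rm GeV^4}$ [16] gives $B=0.44\ {\rm GeV/fm^3}$, and the quark mass terms add roughly $0.05\ {\rm GeV/fm^3}$. The quark and gluon bag constants quoted in Ref. [3], $B_q=0.28$ and $B_g\simeq0.2\ {\rm GeV/fm^3}$, have nearly the same sum. For illustration we take $B=0.5\ {\rm GeV/fm^3}$ and $\mu_0=0.93$ GeV. The value of $B$ is quite uncertain, so we keep it general in all formulas.

## III. Effects of the gluon response on the equation of state

### A. How much does the condensate soften matter?

We first derive Eq. (1) in a smooth phase, in a setting more general than Eq. (5). Write

$$
\varepsilon(n)-B=\min_\chi\,[\,W(n,\chi,m_f)+U(\chi)\,].
$$

Here $U$ is a dilaton potential and $W$ is the matter energy density, with $W(\lambda^3n,\lambda\chi,\lambda m_f)=\lambda^4W$. Set $x=\frac13\ln n$ and $t=\ln\chi$, denote partial derivatives by subscripts, and define

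$$
G_g=U_t-4U,\qquad \Sigma=\sum_f m_f\frac{\partial W}{\partial m_f}=\sum_f m_f\langle\bar q_fq_f\rangle .
$$

We assume that the following hold in the state considered.

- **(a)** $G_g\ge0$ and $\partial_tG_g\le4G_g$. This covers $U=V-B$, for which $G_g=4B\chi^4$, and also potentials whose scale-breaking term has dimension below four.
- **(b)** $\Sigma\le0$ and $s\equiv\Sigma_x\ge0$. The chiral condensates have their usual sign, and their mass-weighted sum does not grow in magnitude under compression at fixed $\chi$.
- **(c)** $K\equiv-\sum_{f,g}m_fm_g\,\partial^2W/\partial m_f\partial m_g\ge0$. This holds for the ground-state energy of any Hamiltonian linear in the masses.

Conditions (b) and (c) are trivial in the chiral limit.

Homogeneity gives $W_x+W_t+\Sigma=4W$, and equilibrium gives $W_t=-U_t$. With $W_x=3h$, Eq. (2) becomes $G=G_g-\Sigma\ge0$. The sound speed at fixed $\chi$ enters through

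$$
W_{xx}=12h+Y,\qquad Y\equiv3h(3c_0^2-1)\le6h .
$$

Differentiating the homogeneity relation with respect to $x$ yields $W_{xt}=-Y-s$. Since $\Sigma$ is also homogeneous of degree four, $\Sigma_t=3\Sigma-s+K$. Differentiating with respect to $t$ therefore gives

$$
W_{tt}+U_{tt}=\partial_tG_g-3\Sigma-K+Y+2s\ \le\ 4G+Y+2s .
$$

Now let the field follow the trial path $\delta t=\tau\,\delta x$, with $0\le\tau\le1$. The trial energy bounds the true energy from above and touches it at $\delta x=0$, so its second derivative is at least $\varepsilon_{xx}=12h+3h(3c_s^2-1)$. Hence

$$
\begin{aligned}
3h(3c_s^2-1)&\le Y(1-\tau)^2+4G\tau^2-2s\tau(1-\tau)\\
&\le 6h(1-\tau)^2+4G\tau^2 .
\end{aligned} \tag{6}
$$

The choice $\tau=3h/(3h+2G)$ gives

$$
3c_s^2-1\le\frac{4G}{2G+3h}=\frac{4k}{2k+3}, \tag{7}
$$

which is Eq. (1). If instead $\partial_tG_g\le\Delta\,G_g$ with $\Delta>4$, the same steps give Eq. (7) with $G$ replaced by $\Delta G/4$.

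For massless quarks and the potential (4), minimizing over all $\tau$ gives the identity

$$
\frac1{3c_s^2-1}=\frac1{3c_0^2-1}+\frac{3h}{4G}.
$$

The matter and the condensate thus respond like springs in series.

A gap between frozen and equilibrium sound speeds is familiar from relaxation hydrodynamics, where it produces the bulk term in the bound of Ref. [10]. The combination $4G-3h(3c_s^2-1)$, which appears in Eq. (6) at $\tau=1$, is the cold analogue of one that occurs in thermal low-energy theorems and bulk sum rules [17]. Here the anomaly fixes the gap in terms of $B$, with no transport input.

Finally, $dG/d\ln n=h(3c_s^2-1)$, so that

$$
\frac{dQ}{d\ln n}=\frac{\mu^2}{n^2}\big[(2G+3h)c_s^2-(2G+h)\big]. \tag{8}
$$

Equation (1) is therefore the statement that $Q$ does not increase. Ordinary causality says the same of $\mu^2/n^2$.

### B. The maximally stiff equation of state

Given a state $i$ with $G_i\ge0$, define

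$$
\Pi_i(\mu)=-B+\max_{z>0}\Big\{\frac{h_i}2\frac{\mu^2}{\mu_i^2}\,z-z^2\Big[\frac{h_i-G_i}4+\frac{G_i}2\ln z\Big]\Big\}. \tag{9}
$$

This function is increasing and convex. For $\mu>0$ the maximum is at the unique solution of

$$
\mu^2/\mu_i^2=z\,(1+2k_i\ln z).
$$

The solution is unique because the right side is increasing wherever it is positive. Substituting it, and using $n=\Pi_i'$, we find

$$
\begin{gathered}
n=n_i\,z\,\frac{\mu}{\mu_i},\qquad G=G_iz^2,\qquad h=z^2(h_i+2G_i\ln z),\\
\Pi_i+B=\tfrac14(h+G),\qquad \varepsilon-B=\tfrac14(3h-G).
\end{gathered} \tag{10}
$$

The curve passes through state $i$ at $z=1$, and $Q=Q_i$ along it. It therefore saturates Eq. (1) everywhere.

For $G_i>0$ this curve comes from a luminal matter sector. Put $\chi_i^4=G_i/4B$ and

$$
p_i(u)=\frac{n_i}{2\mu_i\chi_i^2}\,u^2-\beta_i , \tag{11}
$$

with $\beta_i$ fixed by $\chi_i^4p_i(\mu_i/\chi_i)-V(\chi_i)=P_i$. The substitution $\chi^2=z\chi_i^2$ turns the right side of Eq. (5), evaluated on $p_i$, into Eq. (9). Physically, this is Zel'dovich's vector-dominated matter [18] with a vector mass proportional to $\chi$, the coupling responsible for the behavior seen in Ref. [13].

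## IV. Interpolated equations of state

### A. Thermodynamic constraints

We now drop all smoothness assumptions. Our main result is that, *for any equation of state $P$ and any $B>0$, the following three statements are equivalent.*

- **(A)** *$P$ is admissible.*
- **(B)** *$G\ge0$ in every state, and $Q$ is nonincreasing along the curve of states.*
- **(C)** *$G\ge0$ in every state, and $P(\mu)\ge\Pi_i(\mu)$ for every state $i$ and all $\mu>0$.*

By Eq. (8), every admissible $P$ then obeys Eq. (1) at almost every density. Conversely, (B) is all that the dilaton implies, so no stronger constraint holds for the whole class.

**(A) implies (B).** With $u=\mu/\chi$, Eq. (5) reads

$$
\frac{P+B}{\mu^4}=\sup_u\Big[A(u)-\frac{4B}{u^4}\ln\mu\Big],\qquad A(u)=\frac{p(u)+B+4B\ln u}{u^4}. \tag{12}
$$

We include $u=\infty$, the melted phase, by setting $A(\infty)=\limsup_{u\to\infty}A(u)$. The bracket is upper semicontinuous on $(0,\infty]$ and tends to $-\infty$ as $u\to0$. The supremum is therefore attained.

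Let $u_1$ and $u_2$ be maximizers at $\mu_1<\mu_2$. Each is at least as good as the other at its own $\mu$. Adding these two inequalities gives $(u_1^{-4}-u_2^{-4})\ln(\mu_2/\mu_1)\ge0$, so $u_1\le u_2$.

Consider a point $\mu>\mu_0$ at which $P$ is differentiable. The derivative of the left side of Eq. (12) with respect to $\ln\mu$ is $-G/\mu^4$. It must equal the slope $-4B/u^4$ of the line that touches it from below. Thus $G=4B\chi^4\ge0$, and $Q=0$ if $u=\infty$.

If $u$ is finite, the convex function $\chi^4p(\,\cdot\,/\chi)-V(\chi)$ touches $P$ from below at $\mu$. It is therefore differentiable there, with $n=\chi^3p'(u)$. Consequently

$$
Q=4B\Big[\frac{u}{p'(u)}\Big]^2 .
$$

Since $u$ does not decrease with $\mu$, and $p'(u)/u$ does not decrease with $u$, the quantity $Q$ is nonincreasing over the points of differentiability.

These points are dense, so the conclusion extends by continuity to the ends of each first-order transition. Within a transition, $\mu$ and $P$ are fixed and $G=4(B+P)-\mu n$ decreases to its nonnegative value at the dense end. Hence $Q$ decreases there too.

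**(B) implies (C).** Equations (2) and (3) give

$$
Qn^2+\mu^3n=4\mu^2(B+P). \tag{13}
$$

Let $N(\mu,P,Q)$ be the positive root. For $Q\ge0$ and $P>-B$, it is smooth in $P$ and strictly decreasing in $Q$. By Sec. III B, $\Pi_i$ solves $\Pi_i'=N(\mu,\Pi_i,Q_i)$ with $\Pi_i(\mu_i)=P_i$.

For $\mu>\mu_i$ we have $Q\le Q_i$, so $P'\ge N(\mu,P,Q_i)$ almost everywhere. For $\mu<\mu_i$ the inequality is reversed; it holds trivially where $P'=0$. The comparison theorem for ordinary differential equations, applied forward and backward from $\mu_i$, gives $P\ge\Pi_i$ on both sides.

**(C) implies (A).** Define

$$
p(u)=\max\big\{0,\ \sup_i p_i(u)\big\},
$$

where $i$ runs over the states with $G_i>0$ and $p_i$ is given by Eq. (11). Interchanging suprema, Eq. (5) produces $\tilde P=\max\{0,\sup_i\Pi_i\}$. By (C), $\tilde P\le P$, with equality for $\mu\le\mu_0$ and at every state with $G>0$.

Suppose that some states have $G=0$. Since $G\to4B$ as $n\to0$, there is a first such state $j$, and $\Pi_j+B\propto\mu^4$. The condition $G\ge0$ makes $(P+B)/\mu^4$ nonincreasing, so $P\le\Pi_j$ for $\mu\ge\mu_j$. Now let $i$ approach $j$ from below at fixed $z$ in Eq. (9). This shows that $\tilde P\ge\Pi_j$. Hence $\tilde P=P$ everywhere.

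It remains to check the properties of $p$. It is a supremum of nondecreasing affine functions of $u^2$, so it is stable and causal. From $\tilde P\le P$ we have $\chi^4p(u)\le P(\chi u)+V(\chi)$ for every $\chi$. The choice $\chi=1$ shows that $p=0$ for $u\le\mu_0$. The choice $\chi=\mu_0/u\le1$ shows that $p(u)\le Bu^4/\mu_0^4$ for $u\ge\mu_0$. This completes the proof.

### B. Interpolation method

Suppose that a hadronic equation of state is known up to a state $<$, and a quark equation of state from a state $>$ onward, with $\mu_<<\mu_>$. Suppose also that each satisfies (B) within its own window. Then *an admissible interpolation exists if and only if*

$$
P_>\ge\Pi_<(\mu_>)\qquad\text{and}\qquad P_<\ge\Pi_>(\mu_<). \tag{14}
$$

*When it exists, $\max\{\Pi_<,\Pi_>\}$ is an admissible interpolation, and every other one lies above it.*

Necessity and the last statement follow from (C). For sufficiency, let $D=\Pi_>-\Pi_<$. Equation (14) says that $D(\mu_<)\le0\le D(\mu_>)$. At any zero of $D$, Eq. (13) shows that $D'$ has the sign of $Q_<-Q_>$. There are three cases.

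- If $Q_>>Q_<$, then $D$ can cross zero only downward, which contradicts its endpoint values.
- If $Q_>=Q_<$, the two curves solve the same differential equation and meet, so they coincide.
- If $Q_><Q_<$, then $D$ has exactly one zero in $[\mu_<,\mu_>]$, and the density jumps upward there from $\Pi_<'$ to $\Pi_>'$.

In both possible cases the joined curve is convex, $G\ge0$, and $Q$ is nonincreasing. Thus (B) holds. If the quark window ends at a finite density, we continue it along the curve (9) of its last state.

Setting $z=1$ in Eq. (9), instead of maximizing, turns Eq. (14) into

$$
\frac{n_<}{2\mu_<}(\mu_>^2-\mu_<^2)\le P_>-P_<\le\frac{n_>}{2\mu_>}(\mu_>^2-\mu_<^2). \tag{15}
$$

These are the conditions of Komoltsev and Kurkela [7], whose construction we have followed with $\Pi_i$ in place of a luminal segment. Since the maximum is at $z\ne1$ for $\mu\ne\mu_i$, both conditions (14) are strictly stronger for every finite $B$.

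At fixed endpoints, $B$ enters Eq. (9) only through the term $-B(1-z^2+2z^2\ln z)$, which is negative for $z\neq1$. Writing $I=\varepsilon-3P$, we see that Eq. (14) is equivalent to Eq. (15) together with

$$
B\ge\sup_{z\neq1}\frac{\frac12h_i(\mu_j/\mu_i)^2z-\frac14z^2\big[h_i+I_i(1-2\ln z)\big]-P_j}{1-z^2+2z^2\ln z} \tag{16}
$$

for both orderings $(i,j)$ of the endpoints. Matching therefore places a *lower* bound on the energy stored in the vacuum condensates.

### C. A ceiling on the sound speed

Equation (1) involves the unknown $\varepsilon$ and $P$, but we can eliminate both. *If an admissible equation of state has $c_s^2>1/3$ at density $n$, then*

$$
n\le\frac B{\mu_0}\,\mathcal N(c_s^2), \tag{17}
$$

*where*

$$
\mathcal N(y)=
\begin{cases}
\dfrac{8(1-y)}{1+y}, & \frac79\le y<1,\\[3mm]
\sqrt{\dfrac{6(1-y)}{3y-1}}\ \exp\dfrac{7-9y}{4(3y-1)}, & \frac13<y\le\frac79 .
\end{cases}
$$

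*The bound is attained at every density.*

To derive it, put $\delta=3c_s^2-1$. From $dG/d\ln n=h\delta$ and $dh/d\ln n=h(4+\delta)/3$, we obtain

$$
\frac{dk}{d\ln n}=\Big(1-\frac k3\Big)\delta-\frac{4k}3 .
$$

Stability and Eq. (7) restrict $\delta$ to the interval $[-1,\,4k/(2k+3)]$. The right side is largest at the lower end when $k\ge3$, and at the upper end when $k\le3$. Hence

$$
\frac{dk}{d\ln n}\le
\begin{cases}-(k+1),&k\ge3,\\[1mm] -\dfrac{4k^2}{2k+3},&k\le3 .\end{cases} \tag{18}
$$

In particular, $k$ never increases.

Define the decreasing function

$$
f(k)=\frac4{k+1}\quad(k\ge3),\qquad f(k)=\sqrt{\frac3k}\;e^{3/(4k)-1/4}\quad(0<k\le3).
$$

Equation (18) is equivalent to $d\ln f/d\ln n\ge1$, so $n/f(k)$ is nonincreasing as long as $k>0$. For $k\ge3$ this ratio equals $(B+P)/\mu$, which tends to $B/\mu_0$ as $n\to0$. Therefore $n\le(B/\mu_0)f(k)$. Equation (7) requires

$$
k\ge\kappa(c_s^2)\equiv\frac{3c_s^2-1}{2(1-c_s^2)}, \tag{19}
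$$

and $f(\kappa(y))=\mathcal N(y)$. This proves Eq. (17).

For sharpness at density $n$, let matter coexist with the vacuum at $\mu_0$ up to the density $\min\{n,B/\mu_0\}$, and then follow the curve (9). This equation of state satisfies (B) and saturates Eq. (18) up to $n$. It also saturates Eq. (19) as $n$ is approached from above.

**Table I.** The largest density at which a given sound speed can occur, from Eq. (17). The last row takes $B=0.5\ {\rm GeV/fm^3}$ and scales linearly with $B$.

| $c_s^2$ | 0.9 | 7/9 | 0.75 | 0.7 | 2/3 | 0.6 | 0.5 |
|---|---|---|---|---|---|---|---|
| $\mathcal N$ | 0.421 | 1 | 1.152 | 1.500 | 1.816 | 2.856 | 8.550 |
| $n/n_0$ | 1.41 | 3.36 | 3.87 | 5.04 | 6.10 | 9.60 | 28.7 |

No nuclear input beyond $\mu_0$ enters Table I. If a hadronic endpoint with $\varepsilon_<\le B$ is known, the same argument replaces $B/\mu_0$ by the smaller value $(B+P_<)/\mu_<$ for $n\ge n_<$.

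Since $k\le3$ is equivalent to $\varepsilon\ge B$, we also find that $c_s^2\le7/9$ wherever the energy density exceeds the vacuum energy. At all such densities Eq. (1) is stronger than the transport value $0.781$ [10], and it keeps tightening as the density grows. The kinetic-theory bound $c_s^2\le(\varepsilon-P/3)/(\varepsilon+P)$ [9] rests on different assumptions, and neither it nor Eq. (1) implies the other.

## V. Consequences for massive neutron stars

### A. Stiffness of the core

Equation (1) bounds $dP/d\varepsilon$ by a smooth function of $\varepsilon$ and $P$, and the curve (10) saturates the bound. By the comparison theorem, the curve (10) through the hadronic endpoint has the largest admissible pressure at *every* higher energy density. It takes the place of the luminal extension of Ref. [8].

For example, take $\varepsilon_<=0.32$ and $P_<=0.02\ {\rm GeV/fm^3}$, typical of $2n_0$. Setting $z=1.3$ in Eq. (10) gives $P\le0.77\ {\rm GeV/fm^3}$ at $\varepsilon=1.35\ {\rm GeV/fm^3}$. Causality alone allows $1.05\ {\rm GeV/fm^3}$.

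Conversely, Eq. (17) turns a measured sound speed into a lower bound on $B$. A peak $c_s^2=0.75$ at $3.6n_0$ requires $B\ge0.46\ {\rm GeV/fm^3}$. These numbers are close to the central values of the inference in Ref. [19], although its uncertainties are large. Present data thus probe the scale of the QCD vacuum energy.

### B. Survival of the condensate

Suppose that $c_s^2$ reaches a value $y>1/3$ at some density $n_1$. Equation (19) and the monotonicity of $k$ then give

$$
G(n)\ \ge\ \frac{3y-1}{2(1-y)}\,\big[\varepsilon(n)+P(n)\big]\qquad\text{for all }n\le n_1 . \tag{20}
$$

A superconformal sound speed therefore forces the gluons to remain condensed at that density and at all lower ones. For $y=0.6$, the condensate is at least as large as the local enthalpy density. Once $G$ vanishes, on the other hand, (B) forces $c_s^2=1/3$ at all higher densities.

At densities beyond the sound-speed peak, convexity alone gives a useful bound. The tangent to $\varepsilon$ at $n$ lies below the curve at $n/4$, so $\varepsilon(n/4)\ge\mu n/4-P$. By Eq. (2),

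$$
G(n)\ \ge\ 4\,\big[B-\varepsilon(n/4)\big]. \tag{21}
$$

This elementary inequality needs no dilaton. It holds in QCD for the full trace, including the mass terms. It is saturated by a first-order transition from $n/4$ to $n$, which is admissible whenever the right side is nonnegative.

Earlier estimates of the melting density extrapolated nuclear equations of state to about $9n_0$ [14]. Equation (21) needs them only at a quarter of the density of interest. Assume $\varepsilon_<\le0.32$ and $P_<\le0.04\ {\rm GeV/fm^3}$ at $2n_0$, as for APR. Causality then gives

$$
\varepsilon(2.5n_0)\le\varepsilon_<+\tfrac12h_<(1.25^2-1)<0.422\ {\rm GeV/fm^3}.
$$

For $B=0.5\ {\rm GeV/fm^3}$ it follows that $G>0.31\ {\rm GeV/fm^3}$ at all densities up to $10n_0$. Complete melting in this range is excluded whatever the interpolation or the quark model.

### C. Bag constant and vector repulsion

Finally, we ask whether stronger quark couplings can compensate for a gluonic bag constant, the possibility left open in Ref. [3]. We use the schematic quark energy density of that work as the equilibrium equation of state,

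$$
\varepsilon=a+d+v+B_{\rm eff},\qquad a\propto n^{4/3},\quad d\propto n^{2/3},\quad v=g_V(3n)^2 .
$$

Here $a>0$ is the kinetic term, $d$ describes pairing and mass corrections, and $B_{\rm eff}$ is the bag constant of the quark phase. Direct differentiation gives

$$
\begin{gathered}
h=\tfrac23(2a+d+3v),\qquad G=4(B-B_{\rm eff})+2v-2d,\\
h(1-c_s^2)=\tfrac89(a+d),\qquad h(3c_s^2-1)=\tfrac43(3v-d).
\end{gathered}
$$

Equation (1) requires $a+d>0$ and

$$
8(B-B_{\rm eff})(a+d)\ge2a(v+d)+9v^2-4vd+3d^2 .
$$

The right side equals

$$
(a+d)\Big(2v+\frac{9v^2}{a}\Big)+d\Big(2a-6v-\frac{9v^2}{a}+3d\Big).
$$

The last term is nonnegative when pairing dominates the mass corrections, $d\le0$, and the repulsion is appreciable, $v\ge a/4$. Under these conditions, for any pairing strength,

$$
B_{\rm eff}\ \le\ B-\frac v4-\frac{9v^2}{8a}. \tag{22}
$$

Increasing $g_V$ thus *reduces* the permitted bag constant. Whatever the value of $B$, such matter cannot have released all of its condensation energy.

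The coupling preferred in Ref. [3] is $g_V=2\times1.835/(631.4\ {\rm MeV})^2=70.7\ {\rm MeV\,fm^3}$. At $5n_0$, with the free three-flavor kinetic energy $a=\frac94\pi^{2/3}n^{4/3}$, we have $a=0.707$ and $v=0.407\ {\rm GeV/fm^3}$. Equation (22) then requires $B-B_{\rm eff}\ge0.36\ {\rm GeV/fm^3}$. At $10n_0$ the requirement rises to about $2.1\ {\rm GeV/fm^3}$.

For $B=0.5\ {\rm GeV/fm^3}$, this leaves no room for a gluonic contribution to $B_{\rm eff}$, or even for the full NJL value $B_q$. Within the schematic form, the vector coupling must be smaller and must fall with density. Such a decrease has been anticipated from gluon exchange [20].

## VI. Summary

We have characterized all cold equations of state that a causal matter sector can produce when coupled to the dilaton of the QCD trace anomaly. They are exactly those with $G\ge0$ and nonincreasing $\mu^2G/n^2$. This condition gives the sharp bounds (1) and (17) on the sound speed, and the exact matching conditions (14), all strictly stronger than their causal counterparts. The connection between stiffness and nonperturbative gluons, suggested in Ref. [3] from one family of interpolations, becomes the inequalities (20)–(22), which involve no interpolation.

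The main assumption is that a single mean field carries the gluonic response. The local bound survives quark masses and changes of the potential under the conditions of Sec. III A, but we have not derived it from QCD. It cannot apply at asymptotically large density, where the perturbative contribution to $\varepsilon-3P$ grows without bound. For that reason we have not matched to perturbative QCD. Only Eq. (21) is independent of the dilaton description.

We have also not integrated the stellar structure equations. Doing so with the curve (10), and imposing condition (B) in analyses of masses, radii and tidal deformabilities, would turn neutron star observations into quantitative lower limits on the vacuum energy $B$.
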